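\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qq}{\sim_{\QQ}}
\renewcommand\labelenumi{(\roman{enumi})}

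\begin{document}
\title{Weakly exceptional singularities without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
A klt singularity $(X\ni P)$ is weakly exceptional if it has exactly one plt blow-up $(Y,S)\to X$. For $\QQ$-factorial $X$ of dimension $\le 3$, Prokhorov showed that this property can be read off from the pair $(S,\Diff_S(0))$ \cite[4.3]{Pr}. Kudryavtsev removed the $\QQ$-factoriality assumption \cite[2.1]{Ku}. The difficulty is to produce a second plt blow-up. Both authors get it from a log terminal modification and the Log Minimal Model Program over $X$, so their proofs rest on the existence and termination of three-dimensional log flips. One can instead quote \cite[Lemma~1]{Xu}, which rests on \cite{BCHM}.

In this paper we prove the criterion (Theorem~\ref{main}) without running any Minimal Model Program. We do not assume that $X$ is $\QQ$-factorial or that the center of $S$ is a point. The second plt blow-up is written down directly, as the normalized blow-up of an ideal (Proposition~\ref{second}). Its valuation is a small perturbation of $\ord_S$ in the direction of a divisor $F$ over $S$, and the generators of the ideal are lifted from $S$. The only theorems of birational geometry applied in dimension three are resolution of singularities, Kawamata--Viehweg vanishing and Inversion of Adjunction. The Cone and Base Point Free Theorems are needed only on a non-singular surface.

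Several ideas are borrowed. Deducing finite generation from finite generation on $S$ goes back to Shokurov \cite{Sh}. Similar perturbations of valuations are used for cones in \cite{LWX}, and Step~1 of our construction is a variant of the stability of graded rings proved in \cite[\S 2.3]{LX}. Segments of plt blow-ups are studied by means of the Minimal Model Program in \cite{XZ} and \cite{LiuX}. For the easy implications of the criterion we essentially follow \cite{Pr}.

\section{Preliminary results}
The ground field is $\CC$ and the terminology is that of \cite{KM}. Throughout, $(X\ni P)$ is a klt singularity with local ring $(R,\gm)$. We identify the germ with $\Spec R$. The words ample, nef and big are meant over $X$.

By a \textit{valuation} we mean a positive rational multiple of $\ord_G$, where $G$ is a prime divisor over $X$. A valuation $w$ can be evaluated on ideals of $R$ and on $\QQ$-Cartier divisors of any blow-up of $X$. We write $w\ge v$ if $w(h)\ge v(h)$ for all $h\in R$. The log discrepancy $A_{Y,D}(G)=1+a(G,Y,D)$ is extended to valuations by homogeneity, and $A:=A_{X,0}$.

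If $W$ is non-singular and $E=\sum E_i$ has simple normal crossings, then for any rational $c_i$
\begin{equation}\label{snc}
A_{W,\sum(1-c_i)E_i}(w)=A_{W,E}(w)+\sum c_i\,w(E_i).
\end{equation}
Here $A_{W,E}(w)\ge 0$. Equality holds iff $w$ is monomial in the local equations of the $E_i$ at the generic point of a stratum of $E$ \cite[\S 5]{JM}.

\begin{theorem}[Inversion of Adjunction {\cite[4.9, 4.16]{Ko}}]\label{inv}
Let $S$ be a prime divisor on a normal variety $Y$ and let $D\ge 0$ be a $\QQ$-divisor not containing $S$, with $K_Y+S+D$ $\QQ$-Cartier. The pair $(Y,S+D)$ is plt in a neighborhood of $S$ exactly when $S$ is normal and $(S,\Diff_S(D))$ is klt.
\end{theorem}

\begin{theorem}[{\cite[\S\S 1-2, 3-1, 4-2]{KMM}}]\label{basic}
Let $(T,\Gamma)$ be a klt pair with $\Gamma\ge0$, projective over $X$.
\begin{enumerate}
\item If $D$ is an integral $\QQ$-Cartier divisor and $D-(K_T+\Gamma)$ is ample, then $H^1(T,\OOO_T(D))=0$.
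\item If $-(K_T+\Gamma)$ is ample, then the Mori cone of $T$ over $X$ is spanned by finitely many curves, and for each nef Cartier divisor $D$ the system $|nD|$ is free for all $n\gg0$.
\end{enumerate}
\end{theorem}

\begin{definition}[{\cite[2.1]{Pr}}]\label{def}
A \textit{plt blow-up} $f\colon (Y,S)\to X$ is a projective birational morphism from a normal $Y$ with exactly one exceptional prime divisor $S$, such that $(Y,S)$ is plt and $-(K_Y+S)$ is ample. The center $f(S)$ contains $P$, but may be larger.
\end{definition}

We fix such an $f$ for the rest of the paper and put $a:=A(S)>0$. Since $K_Y+S=f^*K_X+aS$, the divisor $-S$ is $\QQ$-Cartier and ample, and $Y$ is klt. Put
$$
\Delta:=\Diff_S(0),\qquad L:=-S|_S,\qquad
\ga_m:=\{h\in R\mid \ord_S h\ge m\}.
$$
Then $(S,\Delta)$ is klt and $-(K_S+\Delta)\qq aL$. By ampleness there is $N>0$ such that $NS$ is Cartier, $\ga_N\OOO_Y=\OOO_Y(-NS)$ and $\ga_{lN}=\ga_N^l\subset\gm^l$ for all $l\ge1$. In particular $f^{-1}(P)\subset S$, and $w(S)=w(\ga_N)/N$ for every valuation $w$. Theorem~\ref{basic}~(i), applied to $-(m+1)S$ on $Y$, gives
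\begin{equation}\label{lift}
\ga_m/\ga_{m+1}=H^0(S,mL)\qquad\text{for } m\in N\ZZ_{\ge0}.
\end{equation}
Finally, let $0\ne g\in R$ and $t\in\QQ_{>0}$. Put $\beta:=t\ord_S g$ and $D_Y:=t\dv_Y(g)-\beta S$. This divisor is effective, it does not contain $S$, and $D_Y|_S\qq\beta L$. We have $\Diff_S(D_Y)=\Delta+D_Y|_S$ and
\begin{equation}\label{disc}
A_{Y,S+D_Y}(w)=A(w)-(a-\beta)\,w(S)-t\,w(g).
\end{equation}

\section{Properties of the exceptional divisor}
In this section and the next one we assume that $\dim X\le3$ and that the following condition holds:
\begin{itemize}
\item[$(*)$] either $f(S)$ is a curve, or there is a $\QQ$-divisor $\Theta\ge\Delta$ such that $-(K_S+\Theta)$ is ample and $(S,\Theta)$ is not klt.
\end{itemize}
The first lemma is the usual tie-breaking of Kawamata and Shokurov.

\begin{lemma}\label{tie}
There are an effective $\QQ$-divisor $B\qq\beta L$ with $0<\beta<a$ and a divisor $F$ over $S$, lying over $P$, such that $A_{S,\Delta+B}$ vanishes at $F$ and is positive at all other divisors over $S$.
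\end{lemma}

\begin{proof}
There is an effective $B_0\qq\beta_0L$ with $0\le\beta_0<a$, supported over $P$, such that $(S,\Delta+B_0)$ is not klt. Indeed, if $f(S)=P$, add to $\Theta-\Delta$ an effective representative of $-(K_S+\Theta)-\delta L$, where $0<\delta\ll1$. If $f(S)$ is a curve, take the divisor on $S$ of an element of $\gm\setminus\ga_1$.

Let $\rho$ be a log resolution of $(S,\Delta+B_0)$. Let $F_i$ be the exceptional curves together with the components of the proper transform of $\Delta+B_0$. Write $\rho^*L\qq M+\sum e_iF_i$ with $M$ ample and all $e_i>0$. For a small rational $\eta$ with $0<\eta<a-\beta_0$ consider
$$
\lambda_i:=A_{S,\Delta}(F_i)/(\ord_{F_i}B_0+\eta e_i).
$$
Their minimum $\lambda$ is $<1$, while $\lambda_i>1$ if $F_i$ does not lie over $P$. Moving the $e_i$ slightly, we make the $\lambda_i$ distinct. Represent $M$ by $1/n$ times a general member of $|nM|$, with $n$ large and divisible, and put
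$$
B:=\lambda\Bigl(B_0+\eta\,\rho_*\bigl(M+\textstyle\sum e_iF_i\bigr)\Bigr).
$$
The crepant pull-back of $\Delta+B$ has simple normal crossings. Exactly one of its coefficients equals $1$, and the others are smaller. Let $F$ be the corresponding component.
\end{proof}

\begin{lemma}[cf.\ {\cite[2.7--2.9]{TVV}}]\label{fg}
The $R$-algebra
$$
\bigoplus_{l,j\in\ZZ_{\ge0}}\{s\in H^0(S,lNL)\mid \ord_F s\ge j\}
$$
is finitely generated.
\end{lemma}

\begin{proof}
For small $\delta>0$ the pair $(S,\Delta+(1-\delta)B)$ is klt and $F$ has negative discrepancy. Its crepant pull-back to the minimal resolution of $S$ is effective. As long as $F$ is not a divisor on our model, blow up its center. The boundary stays effective, because a non-singular surface with a boundary of multiplicity $\le1$ at a point is canonical there \cite[4.5]{KM}. This process stops \cite[2.45]{KM}. We get $\pi\colon T\to S$ with $T$ non-singular and $F\subset T$, and a klt pair $(T,\Gamma)$ with $\Gamma\ge0$ and $-(K_T+\Gamma)$ nef and big. By Kodaira's lemma we may change $\Gamma$ so that $-(K_T+\Gamma)$ is ample.

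By Theorem~\ref{basic}~(ii), numerically trivial divisors on $T$ are trivial, so $\Pic T$ is a lattice. By the same theorem the nef classes form a monoid generated by finitely many semiample divisors $D_i$. The algebra $\bigoplus_{n_i\ge0}H^0(T,\sum n_iD_i)$ is finitely generated, being the section ring of the semiample sheaf $\OOO(1)$ on $\PP(\bigoplus\OOO_T(D_i))$ (Zariski's lemma, \cite[2.8]{HK}). An effective divisor which is not nef is negative on one of the finitely many curves spanning the Mori cone, so it contains that curve. Subtracting such curves one at a time, we reach a nef divisor. Hence the Cox ring $\mathcal C=\bigoplus_{D\in\Pic T}H^0(T,D)$ is generated by its nef part and the equations of these curves. So it is finitely generated.

Our algebra is the degree zero part of $\mathcal C[z_1,z_2]$, where $\deg z_1=-N\pi^*L$ and $\deg z_2=F$. It is finitely generated by Gordan's lemma.
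\end{proof}

\section{Construction of plt blow-ups}
\begin{lemma}[cf.\ {\cite[4.4]{Bl}}]\label{crit}
Let $v$ be a valuation with center $P$ and let $g_1,\dots,g_k\in\gm$ be non-zero. Assume that every valuation $w$ with $w(g_i)\ge v(g_i)$ for all $i$ satisfies
\begin{enumerate}
\item $w\ge v$;
\item $A(w)>A(v)$, unless $w=v$.
\end{enumerate}
Choose positive integers $n_i$ so that $d:=n_iv(g_i)$ does not depend on $i$. Then the normalized blow-up $f'\colon Y'\to X$ of $I=(g_1^{n_1},\dots,g_k^{n_k})$ is a plt blow-up, and $v$ is a multiple of the order along its exceptional divisor.
\end{lemma}

\begin{proof}
Write $I\OOO_{Y'}=\OOO_{Y'}(-Z)$. Then $-Z$ is ample and $f'$ is an isomorphism outside $Z$. Let $G$ be a component of $Z$ and let $w$ be the multiple of $\ord_G$ with $w(I)=d$. Then $w\ge v$ by (i). If the center of $v$ on $Y'$ is not $G$, then for $n\gg0$ some section of $\OOO_{Y'}(-nZ)$ vanishes on this center but not on $G$. This section is a function $h\in R$ with $v(h)>nd=w(h)$, a contradiction. So $G$ is the center of $v$. Therefore $G$ is the only component of $Z$, and $v$ is a multiple of $\ord_G$.

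Thus $K_{Y'}+G=f'^*K_X+A(G)G$ is anti-ample, and for any valuation $w$
$$
A_{Y',G}(w)=A(w)-A(v)\,w(I)/d.
$$
If $w(I)=0$, this is positive because $X$ is klt. Otherwise rescale $w$ so that $w(I)=d$. Then it is positive for $w\ne v$ by (ii). Hence $(Y',G)$ is plt.
\end{proof}

\begin{proposition}\label{second}
If $\dim X\le3$ and $(*)$ holds, then $X$ has infinitely many plt blow-ups with center $P$ and pairwise distinct exceptional divisors.
\end{proposition}

\begin{proof}
Take $B$, $\beta$ and $F$ from Lemma~\ref{tie}. By \eqref{lift}, an equation of a multiple of $B$ lifts to some $g\in R$. So $B=D_Y|_S$, where $D_Y=t\dv_Y(g)-\beta S$ is as in \eqref{disc}. Let $\mu\colon W\to Y$ be a log resolution of $(Y,S+D_Y)$. Let $E=\sum E_i$ consist of the exceptional divisors and the components of the proper transform of $S+D_Y$, with $E_0$ the proper transform of $S$. Put
$$
p_i:=A_{Y,S}(E_i),\qquad q_i:=A_{Y,S+D_Y}(E_i),\qquad
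\mu^*S=E_0+\sum_{i>0}s_iE_i.
$$
Then $p_0=q_0=0$, and $p_i>0$ for $i>0$. By adjunction, $\sum_{i>0}(1-q_i)E_i|_{E_0}$ is the crepant pull-back of $\Delta+B$ to $E_0$, and it has simple normal crossings. So by Lemma~\ref{tie} we can number the $E_i$ in such a way that
$$
F=E_0\cap E_1,\qquad q_1=0,\qquad
q_i>0\ \text{ if $i>1$ and $E_i$ meets $E_0$}.
$$
Let $x$, $y$ be equations of $E_0$, $E_1$ at the generic point of $F$. Expand elements of $R$ in the completed local ring $\CC(F)[[x,y]]$. For rational $\ep>0$ let $v=v_\ep$ be the monomial valuation with
$$
v(x)=1,\qquad v(y)=\ep.
$$
These valuations have center $P$ and are pairwise non-proportional. It is enough to check the conditions of Lemma~\ref{crit} for all small $\ep$.

\smallskip
\textit{Step 1: the functions $g_i$ and condition} (i).
For $0\ne h\in R$ let $\ini(h)=ux^my^b$, $u\in\CC(F)$, be the term of $h$ with lexicographically least $(m,b)$. Put $\nu(h):=(m,j)$, where $j:=b-s_1m$, and order these pairs lexicographically. Thus $m=\ord_Sh$, and $j\in\frac1N\ZZ_{\ge0}$ is the order of $(\dv_Y(h)-mS)|_S$ along $F$. Since $F$ lies over $P$, we have $\nu(h)=(0,0)$ exactly for units. Put $\nu(0):=\infty$ and consider the bigraded domain
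$$
Q:=\bigoplus_{m\in\ZZ_{\ge0},\ j\in\frac1N\ZZ_{\ge0}}
\{h\in R\mid\nu(h)\ge(m,j)\}/\ga_{m+1}.
$$
By \eqref{lift}, its subring $Q'$ with degrees in $N\ZZ\times\ZZ$ is the algebra of Lemma~\ref{fg}. The part of $Q$ with degrees in a given coset of $N\ZZ\times\ZZ$ is isomorphic to an ideal of $Q'$: if it contains $z\ne0$, multiply it by $z^{N-1}$. So $Q$ is a finite $Q'$-module, hence a finitely generated $R$-algebra.

Let $g_1,\dots,g_k\in\gm$ represent homogeneous generators of $Q$ of non-zero degrees. Enlarging this list, we may assume that the $g_i$ generate $\gm$. If $\nu(h)=(m,j)$, then
\begin{equation}\label{gen}
h\equiv\sum r_\alpha g^\alpha \pmod{\ga_{m+1}},\qquad r_\alpha\in R,
\end{equation}
where the $g^\alpha$ are monomials in the $g_i$ of degree $(m,j)$ in $Q$. In particular $\nu(g^\alpha)\ge(m,j)$, so $\ini(h)$ is a $\CC$-linear combination of the $\ini(g^\alpha)$. Therefore we can choose a set $\mathcal M$ of monomials whose initial terms form a $\CC$-basis of the span of all $\ini(h)$ (cf.\ the adapted bases of \cite{KaM}). Let $V\subset R$ be the $\CC$-span of $\mathcal M$. We claim that
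\begin{equation}\label{dense}
R=V+\gm^n\qquad\text{for all } n.
\end{equation}
Assume the opposite. Since $\ga_{nN}\subset\gm^n$, the function $\ord_S$ attains a maximum $m$ outside $V+\gm^n$. For $j\gg0$ every monomial in \eqref{gen} has at least $n$ factors, so $\nu(h)=(m,j)$ implies $h\in\gm^n+\ga_{m+1}\subset V+\gm^n$. Hence there is $h\notin V+\gm^n$ with maximal $\nu(h)$. Subtracting an element of $V$ with the same initial term increases $\nu(h)$, a contradiction.

Now take $\ep$ so small that $\ep b<1$ for the exponent $b$ of $y$ in each $\ini(g_i)$. Then $\ini(g_i)$ is the only term of $g_i$ of least $v$-weight, and the same follows for all monomials $g^\alpha$. Let $h=\sum c_\alpha g^\alpha\in V$, with $g^\alpha\in\mathcal M$ and $c_\alpha\in\CC^*$. The $\ini(g^\alpha)$ are linearly independent, so the terms of least weight cannot cancel. If $w(g_i)\ge v(g_i)$ for all $i$, we obtain
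$$
v(h)=\min v(g^\alpha)\le\min w(g^\alpha)\le w(h).
$$
Both $v$ and $w$ are positive on $\gm$. So by \eqref{dense} the inequality $v(h)\le w(h)$ extends from $V$ to $R$.

\smallskip
\textit{Step 2: condition} (ii).
Assume that $w\ge v$ and $A(w)\le A(v)$. We must show that $w=v$. Evaluating on $\ga_N$ gives $w(S)\ge v(S)\ge1$. By \eqref{snc},
\begin{equation}\label{near}
A_{W,E}(w)+\sum_{i>0}p_i\,w(E_i)=A(w)-a\,w(S)\le A(v)-a\,v(S)=p_1\ep.
\end{equation}
Hence
$$
w(E_0)=w(S)-\sum_{i>0}s_i\,w(E_i)\ge1-p_1\ep\max_{i>0}(s_i/p_i).
$$
Take $\ep$ so small that the right-hand side, which does not depend on $w$, is positive. Then the center of $w$ lies in $E_0$, so $w(E_i)=0$ for every $E_i$ disjoint from $E_0$. Now \eqref{snc} and \eqref{disc} give
\begin{align*}
0\le A_{W,E}(w)+\sum_{i>1}q_i\,w(E_i)
&=A(w)-(a-\beta)\,w(S)-t\,w(g)\\
&\le A(v)-(a-\beta)\,v(S)-t\,v(g)=0.
\end{align*}
So both inequalities are equalities. The first shows that $A_{W,E}(w)=0$ and $w(E_i)=0$ for $i>1$. Since $\beta<a$, the second shows that $A(w)=A(v)$ and $w(S)=v(S)$. Then \eqref{near} is an equality too, whence $w(E_1)=\ep$ and $w(E_0)=v(S)-s_1\ep=1$. Thus $w$ is monomial at the generic point of $E_0\cap E_1=F$ with weights $(1,\ep)$, that is, $w=v$.
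\end{proof}

\begin{example}
Let $f$ be the blow-up of the origin in $\CC^3$, so $S=\PP^2$, $\Delta=0$ and $a=3$. Take for $B=F$ a non-singular conic $\{q=0\}$. The algebra $Q$ is generated by the coordinates $x_1,x_2,x_3$ in degree $(1,0)$ and by $q$ in degree $(2,1)$. We have $v(x_i)=1$ and $v(q)=2+\ep$. Taking $\ep=1/n$ with $n\ge2$, we see that the normalized blow-up of $(x_1^{2n+1},x_2^{2n+1},x_3^{2n+1},q^n)$ is a plt blow-up of $\CC^3$.
\end{example}

\section{The uniqueness criterion}
\begin{definition}[{\cite[4.1]{Pr}}]
Two plt blow-ups are identified if they are isomorphic in codimension one over $X$, that is, if their exceptional divisors define the same valuation. The singularity $(X\ni P)$ is \textit{weakly exceptional} if it has exactly one plt blow-up.
\end{definition}

\begin{theorem}[{\cite[4.3]{Pr}}, {\cite[2.1]{Ku}}]\label{main}
For a plt blow-up $f\colon(Y,S)\to X$ of a klt singularity $(X\ni P)$ with $\dim X\le3$, the following conditions are equivalent:
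\begin{enumerate}
\item $(X\ni P)$ is not weakly exceptional;
\item some $\QQ$-divisor $\Theta\ge\Diff_S(0)$ with $-(K_S+\Theta)$ ample gives a non-lc pair $(S,\Theta)$;
\item some $\QQ$-divisor $\Theta\ge\Diff_S(0)$ with $-(K_S+\Theta)$ ample gives a non-klt pair $(S,\Theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{second} gives (iii) $\Longrightarrow$ (i), and (ii) $\Longrightarrow$ (iii) is trivial. For (iii) $\Longrightarrow$ (ii), note that $(S,\Delta)$ is klt, so $A_{S,\Theta}(G)\le0$ implies $\ord_G(\Theta-\Delta)>0$. Hence $\Theta+\delta(\Theta-\Delta)$ satisfies (ii) for small rational $\delta>0$.

It remains to prove (i) $\Longrightarrow$ (iii). Let $(Y',S')\to X$ be another plt blow-up, and define $a'$, $N'$, $\ga'_m$ for it as in Section~1. Choose $g\in\ga'_{N'}$ with least $\ord_S g$, so that $\ord_Sg=N'\ord_S(S')$. Put $t:=a'/N'$ and define $\beta$ and $D_Y$ as in \eqref{disc}. Since $(Y',S')$ is plt and $S\ne S'$,
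$$
a-\beta=a-a'\ord_S(S')=A_{Y',S'}(S)>0.
$$
Now \eqref{disc} gives $A_{Y,S+D_Y}(S')\le a'-tN'=0$. The divisor $S'$ is exceptional over $Y$, and its center meets $f^{-1}(P)\subset S$. So $(Y,S+D_Y)$ is not plt near $S$. Put $\Theta:=\Delta+D_Y|_S$. By Theorem~\ref{inv} the pair $(S,\Theta)$ is not klt, and $-(K_S+\Theta)\qq(a-\beta)L$ is ample.
\end{proof}

Together with Proposition~\ref{second} this gives the following.

\begin{corollary}
The conditions of Theorem~\ref{main} always hold if $f(S)$ is a curve. Whenever they hold, $X$ has infinitely many plt blow-ups with center $P$.
\end{corollary}

\end{document}
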